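\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hL}{\widehat L}
\newcommand{\bG}{\overline G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Element orders in covers of almost simple groups]{On element orders in covers of almost simple groups with socle $L_n(q)$ or $U_n(q)$}
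\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group with socle $\PSL_n(q)$ or $\PSU_n(q)$, where $n\ge4$ and $q$ is a power of an odd prime $p$. We determine when $G$ has a faithful module $W$ such that $W\rtimes G$ and $G$ have the same element orders. This is possible only if $n=4$, the characteristic of $W$ is $p\ge13$, and $G$ contains all diagonal automorphisms. It does happen for every $p\ge13$. We also find exactly which of the groups $G$ are recognizable by spectrum among covers.
\smallskip

\noindent{\bf Keywords:} almost simple group, linear group, unitary group, orders of elements, modular representation.
\smallskip

\noindent{\bf MSC:} 20D06, 20D60, 20C20.
\end{abstract}

\maketitle

\section{Introduction}

Problem 14.60 of the Kourovka Notebook \cite{Kou} concerns finite groups that map onto $\PSL_n(q)$, $n\ge3$, with nontrivial kernel: must such a group have an element order that $\PSL_n(q)$ does not have? After the work of Zavarnitsine \cite{Zav1}, only dimension $4$ remained. It was settled by Grechkoseeva and Skresanov \cite{GS}. They proved that if $L$ is $\PSL_4(q)$ or $\PSU_4(q)$ with $q$ odd and $W\ne0$ is an $L$-module in the defining characteristic, then $W\rtimes L$ has an element order that $L$ does not have. In particular, the example proposed in \cite{Zav2} is not valid. We extend their theorem to almost simple groups, in all dimensions $n\ge4$ and for modules of any positive characteristic, and we find where it stops being true.

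The question belongs to the study of recognition by spectrum (see the survey \cite{Survey}). The spectrum $\omega(G)$ of a finite group $G$ is the set of its element orders. The group $G$ is recognizable by spectrum among covers if $\omega(H)\ne\omega(G)$ whenever $H$ is a finite group with $H/K\simeq G$ and $K\ne1$. By \cite[Lemma 12]{Zav04}, it is enough to test the groups $H=W\rtimes G$, where $W\ne0$ is a finite module. The recognition problem for simple groups has now been solved \cite{GSV}, and attention has moved to almost simple groups (see, for example, \cite{AS}). Results on the socle do not carry over directly, because the new element orders found in $W\rtimes L$ may already occur in $\Aut L$.

As usual, the sign $\varepsilon=+$ refers to linear groups and $\varepsilon=-$ to unitary groups. Throughout the paper,
$$L=\PSL_n^\varepsilon(q),\quad \hL=\PGL_n^\varepsilon(q),\quad L\le G\le\Aut L,\quad G_0=G\cap\hL,$$
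where $n\ge4$, $q=p^m$, and $p$ is an odd prime. Modules are finite-dimensional.

\begin{theorem}\label{t:1}
Let $W\ne0$ be a $G$-module over a field of characteristic $\ell>0$. If $\ell\ne p$, assume that $L$ acts on $W$ nontrivially. Then $\omega(W\rtimes G)\ne\omega(G)$, unless $n=4$, $\ell=p\ge13$, $G\ge\hL$, and one of the following holds:
\begin{enumerate}
\item[(a)] $6$ divides $m$;
\item[(b)] $\varepsilon=-$, $4$ divides $m$, and $17$ does not divide $q^2+1$.
\end{enumerate}
\end{theorem}

The theorem of \cite{GS} is the case $n=4$, $\ell=p$, $G=L$. The exceptions are genuine.

\begin{theorem}\label{t:2}
Let $n=4$, $p\ge13$ and $G\ge\hL$. In case {\rm(b)}, there is a faithful $G$-module $W$ in characteristic $p$ with $\omega(W\rtimes G)=\omega(G)$. The same is true in case {\rm(a)}, provided that $q^2+1$ is coprime to $17\cdot73$, $q^2+\varepsilon q+1$ is coprime to $19\cdot37\cdot73\cdot109$ and, if $\varepsilon=+$, the index $|G:\hL|$ is coprime to $3$.
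\end{theorem}

The smallest example is $G=\operatorname{PGU}_4(13^4)$. The conditions on the five primes hold if $216$ divides $m$, and also if $p\equiv1$ modulo each of them. So every $p\ge13$ and every $m$ allowed by Theorem \ref{t:1} occur. In the remaining part of case (a), the existence of $W$ is decided by an explicit finite criterion (Proposition \ref{p:1}), though we do not reduce it to a list of congruences.

Taking into account the modules on which $L$ acts trivially, we solve the analogue of Problem 14.60 for $G$.

\begin{theorem}\label{t:3}
Let $e$ be the least power of $p$ with $e\ge n$. The group $G$ is recognizable by spectrum among covers if and only if no prime divisor $\ell$ of $|G_0:L|$ satisfies $\ell e\in\omega(G)$. In particular, if $n-1$ is not a power of $p$, then $G$ is recognizable by spectrum among covers if and only if $G_0=L$.
\end{theorem}

For $G=L$, this is known \cite{Zav1, Gr11, GS}. For $G=\hL$, the failure of recognizability can be read off from the spectra in \cite{But08}, and we do not claim it as new. An analogue of this failure for prime graphs is \cite[Theorem 2(i)]{GV}. We do not treat even $q$.

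The use of weights to find fixed vectors comes from \cite{Zav1, GS}, and the modules of Theorem \ref{t:2} are modelled on the example of \cite{Zav2}. Frobenius subgroups and the Hall--Higman theorem are standard tools in cross characteristic (cf.\ \cite{Zav1, Gr11}).

\section{Proof of the main result}

We first fix notation and collect the facts we need. For a prime $r$, we write $(a)_r$ for the $r$-part of an integer $a$. When an integer is used as an order, its sign is ignored.

Let $F$ be the algebraic closure of $\mathbb F_p$, let $V=F^n$, and let $\gamma$ be the inverse-transpose map. For $R=\pm p^j$, let $\sigma_R$ raise matrix entries to the power $|R|$ and then, if $R<0$, apply $\gamma$. We write $\GL_n(R)$ for its group of fixed points in $\GL_n(F)$, and use $\SL_n(R)$, $\PGL_n(R)$, $\PSL_n(R)$ accordingly. Put $Q=\varepsilon q$ and $d=(n,Q-1)$, so that $L=\PSL_n(Q)$.

We have $\Aut L=\hL\rtimes B$, where $B=\langle\sigma_p,\gamma\rangle$ is $\mathbb Z_m\times\mathbb Z_2$ if $\varepsilon=+$ and $\mathbb Z_{2m}$ if $\varepsilon=-$. The group $\hL/L$ is cyclic of order $d$; it is inverted by $\gamma$ and raised to the power $R$ by $\sigma_R$. We identify $\bG=G/G_0$ with a subgroup of $B$.

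The next lemma is contained in \cite{But08, But10}; see also \cite[Lemmas 2.1 and 2.2]{Gr17}.

\begin{lemma}\label{l:spec}
Let $R=\pm q_1$, where $q_1$ is a power of $p$, and let $h\ge2$.
\begin{enumerate}
\item The order of a semisimple element of $\PGL_n(R)$ divides $(R^n-1)/(R-1)$ or a least common multiple of numbers $R^j-1$ with $j<n$.
\item If $p\ge5$, then $\omega(\PGL_4(R))$ consists of the divisors of $(R^2+1)(R+1)$, $R^3-1$ and $p(R^2-1)$. If also $pa\in\omega(\PSL_4(R))$, then $a$ divides $R-1$ or $(R^2-1)/(4,R-1)$.
\item The order of a semisimple element of $\Sp_{2h}(q_1)$ divides $q_1^h\pm1$ or a least common multiple of numbers $q_1^j\pm1$ with $j<h$. For $\PSp_{2h}(q_1)$, one may replace $q_1^h\pm1$ by $(q_1^h\pm1)/2$.
\item If $pa\in\omega(\Sp_{2h}(q_1))$ and $p\nmid a$, then $a$ divides a least common multiple of numbers $q_1^{h_i}\pm1$ with $\sum h_i<h$.
\end{enumerate}
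\end{lemma}

Outer elements are handled by Shintani descent.

\begin{lemma}\label{l:shin}
{\rm(1)} Let $R^k=Q$. There is a bijection between the $\hL$-classes in the coset $\sigma_R\hL$ and the classes of $\PGL_n(R)$, under which $\sigma_R$ corresponds to $1$. If $x$ corresponds to $y$, then $x^k$ is conjugate to $y$ in $\PGL_n(F)$, $|x|=k|y|$, and $C_{\hL}(x)\simeq C_{\PGL_n(R)}(y)$. Moreover, every element of $y\PSL_n(R)$ corresponds to an element of $xL$.

{\rm(2)} Let $x\in\Aut L$ have order $k$ modulo $\hL$, and let $\gamma\in\langle x\rangle\hL$. Put $q_1=q^{2/k}$. Then $|x|/k$ lies in $\omega(\PSp_n(q_1))$ if $n$ is even, and in $\omega(\Sp_{n-1}(q_1))$ if $n$ is odd.
\end{lemma}

\begin{proof}
For (1), see Lemmas 3.2 and 3.3 of \cite{Gr17} and their proofs. The element that conjugates $x^k$ to $y$ also identifies the centralizers. For (2), combine Lemmas 3.3, 4.6 and 4.7 of \cite{Gr17}.
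\end{proof}

We say that the elements in (2) are of \emph{graph type}, and all other elements of $\Aut L$ are of \emph{field type}. An element of field type can be replaced by a generator of the same cyclic group that lies in a coset as in (1), and we do so without comment. Elements of odd order are of field type.

Write $m=(m)_2m'$. For $a\ge2$, let $r_a$ be a prime modulo which $\varepsilon p^{(m)_2}$ has order $am'$. By Zsigmondy's theorem \cite{Zs}, it exists unless $a=2$, $m'=1$ and $|Q+1|$ is a power of $2$. The prime $r_a$ does not divide $2m(Q-1)$, and $Q^{1/k}$ has order $ak$ modulo $r_a$ for every divisor $k$ of $m'$.

For $a\in\{n-1,n\}$, the centralizer in $\hL$ of an element of order $r_a$ is a cyclic torus $T_a$, unique up to conjugacy, and $T_aL=\hL$. So the numbers $t_a=|T_a\cap G|$ are
$$t_n=\frac{Q^n-1}{(Q-1)|\hL:G_0|},\qquad t_{n-1}=\frac{Q^{n-1}-1}{|\hL:G_0|},$$
and their greatest common divisor is $|G_0:L|$.

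\begin{lemma}\label{l:torus}
Let $3a>n$, and let $x\in G$ have odd order divisible by $r_a$. Then $x\in G_0$. If $a\in\{n-1,n\}$, then $|x|$ divides $t_a$; in particular, $pr_a\notin\omega(G)$.
\end{lemma}

\begin{proof}
Let $k$ be the order of $x$ modulo $\hL$. Then $k$ divides $m'$, so $r_a$ divides $|x^k|$ and hence $|\PGL_n(Q^{1/k})|$. Thus $ak\le n$ and $k=1$. The rest is clear.
\end{proof}

\begin{lemma}\label{l:exp}
Let $\ell$ be a prime dividing $Q-1$, and let $b$ be the largest power of $\ell$ less than $n$. Then every $\ell$-element $x$ of $\Aut L$ has order at most $(Q^b-1)_\ell$.
\end{lemma}

\begin{proof}
Let $k$ be the order of $x$ modulo $\hL$. Note that $(j)_\ell\le b$ for $j<n$, and $(n)_\ell\le\ell b$. If $x$ is of field type and $R^k=Q$, then $R\equiv1\pmod\ell$, and Lemma \ref{l:spec}(1) gives $|x|\le k(R^b-1)_\ell=(Q^b-1)_\ell$. If $x$ is of graph type, then $\ell=2$. Since $(q_1^j\pm1)_2\le(q_1^{2j}-1)_2/2$, Lemma \ref{l:spec}(3) gives $|x|\le k(q_1^b-1)_2/2=(q^b-1)_2$.
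\end{proof}

Let $W$ be a $G$-module in characteristic $\ell$. We call $x\in G$ \emph{active} on $W$ if $1+x+\dots+x^{|x|-1}$ is nonzero on $W$. The coset $Wx$ contains an element of order $\ell|x|$ if $x$ is active, and consists of elements of order $|x|$ otherwise. Therefore $\omega(W\rtimes G)=\omega(G)$ if and only if
\begin{equation}\label{e:act}
\ell|x|\in\omega(G)\quad\text{for every active }x\in G.
\end{equation}
The following facts are immediate.
\begin{enumerate}
\item[(A1)] An $\ell'$-element is active if and only if it fixes a nonzero vector. An $\ell$-element $x$ is active if and only if it has a Jordan block of size $|x|$. Powers of active elements are active.
\item[(A2)] Let $k$ divide $|x|$. If $x^k$ is active on an $x^k$-invariant subspace $W_1$ and the sum $W_1+W_1x+\dots+W_1x^{k-1}$ is direct, then $x$ is active.
\item[(A3)] If $E\langle x\rangle$ is a Frobenius group whose kernel $E$ is an abelian $\ell'$-group acting nontrivially, then $x$ is active. (Apply (A2) to an eigenspace of $E$.)
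\end{enumerate}

We now prove Theorem \ref{t:1}. Assume that \eqref{e:act} holds. This condition is preserved by extending the field and passing to composition factors. So we may assume that $W$ is irreducible over an algebraically closed field, and faithful if $\ell\ne p$.

\subsection*{Cross characteristic}
Let $\ell\ne p$. We obtain a contradiction in each of five cases.

\smallskip
\emph{Case 1: $\ell$ is odd, and $\ell\nmid q+1$ if $L$ is unitary of odd dimension.}
If $\varepsilon=+$, put $a=n-1$ and let $E$ be the unipotent radical of a point stabilizer. Then $T_a$ acts regularly on $E\setminus\{1\}$.

If $\varepsilon=-$, put $a=2[n/2]$. Then $T_a$ is the image of $\mathbb F_{q^a}^\times$, which acts by multiplication on a maximal totally isotropic subspace. On the centre of the corresponding unipotent radical, $\xi\in\mathbb F_{q^a}^\times$ has the eigenvalues $\xi^{q^i+q^j}$ with $i$ even and $j$ odd. Let $E$ be an irreducible submodule affording $\xi^{1+q}$. The kernel of $T_a$ on $E$ is trivial if $n$ is even, and has order $q+1$ if $n$ is odd.

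Let $\langle x\rangle$ be the largest subgroup of $T_a\cap G$ whose order is odd and, if $L$ is unitary of odd dimension, coprime to $q+1$. By (A3), $x$ is active. The number $\ell|x|$ is odd and divisible by $r_a$, but does not divide $t_a$. This contradicts Lemma \ref{l:torus}.

\smallskip
In the other cases $\ell$ divides $Q-1$. Let $b$ be as in Lemma \ref{l:exp}. By that lemma, no element of order $(Q^b-1)_\ell$ is active. Let $\theta\in F^\times$ have this order.

\smallskip
\emph{Case 2: $\varepsilon=-$, and both $n$ and $\ell$ are odd.}
Take an $\ell$-element $g\in\SU_n(q)$ with the eigenvalues $\theta^{Q^i}$ $(0\le i<b)$, $\lambda,\lambda,1,\dots,1$, where $\lambda$ is chosen to make the determinant $1$. Its image in $L$ has order $|\theta|$. It stabilizes an isotropic line, and so acts faithfully on the corresponding unipotent radical $P$. By \cite[Theorem B]{HH}, in a faithful representation in characteristic $\ell$ of a soluble group of odd order with no nontrivial normal $\ell$-subgroup, every $\ell$-element has a minimal polynomial of degree equal to its order. Applying this to $P\langle g\rangle$, we see that $g$ is active, a contradiction.

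\smallskip
\emph{Case 3: $\ell=2$, and either $\varepsilon=+$ or $n\ge b+2\ge6$.}
The group $\SL_n(Q)$ contains $\SL_{j+1}(q_1)$, where $(j,q_1)=(b,q)$ if $\varepsilon=+$ and $(j,q_1)=(b/2,q^2)$ if $\varepsilon=-$. Let $g_1\in\GL_j(q_1)$ be multiplication by $\theta$ on $\mathbb F_{q^b}$. Since $|\det g_1|<|\theta|$, the element $\diag(g_1,\det g_1^{-1})$ generates a Frobenius complement of order $|\theta|$ acting on the unipotent radical of order $q_1^j$. It is active by (A3), a contradiction.

\smallskip
\emph{Case 4: $\ell=2$, $\varepsilon=-$ and $n=4$.}
Let $g=\diag(\theta,\theta^{q-1},1,\theta^{-q})$, where the first and last basis vectors form a hyperbolic pair orthogonal to the other two. Let $P$ be the unipotent radical of the stabilizer of the first basis line. The involution $\tau\in\langle g\rangle$ centralizes $Z(P)$ and inverts $P/Z(P)$. Let $W_1\ne0$ be the eigenspace of a nontrivial character of $Z(P)$. The stabilizer $\langle g_1\rangle$ of this character in $\langle g\rangle$ has order $(q+1)_2$.

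A composition factor of $W_1$ under $P\langle g_1\rangle$ is irreducible under $P$ and has dimension $q^2$. It is the regular module of a subgroup of order $q^2$ inverted by $\tau$, so $\tau$ has exactly one Jordan block of size $1$ on it. Hence $g_1$ has at most one block of size less than $|g_1|$. As $q^2>|g_1|$, the element $g_1$ is active on $W_1$. By (A2), $g$ is active, a contradiction.

\smallskip
\emph{Case 5: $\ell=2$, $\varepsilon=-$ and $n=b+1\ge5$.}
Put $t=(q^{b/2}-1)_2\,r_{b/2}$, omitting the second factor if it does not exist. Write the unitary space as $V_1\perp V_2$ with $\dim V_1=b/2$. Let $U$ be a maximal totally isotropic subspace of $V_1$, identified with $\mathbb F_{q^{b/2}}$, and let $v\in V_2$ be a nonzero isotropic vector. Since $\dim V_2$ is odd, there is $g\in\SU_n(q)$ of order $t$ that acts on $U$ as multiplication by an element of order $t$, and on $V_2$ as a scalar of order dividing $(q+1)_2$.

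The maps $x\mapsto x+(x,v)w-(x,w)v$ with $w\in U$ form an abelian group $E$, and $E\langle g\rangle$ is a Frobenius group. It commutes with the unipotent radical $P$ of the stabilizer of $\langle v\rangle$ in $\SU(V_2)$.

Fix $0\ne w\in U$, and let $N$ be the group of elements acting trivially on $\langle v,w\rangle^\perp$. Its characters can be identified with the Hermitian $2\times2$ matrices, on which $N_L(N)$ acts as $\GL_2(q^2)$. Every nonzero Hermitian matrix is congruent to one with both entries of the first row nonzero. So some character of $N$ in $W$ is nontrivial on both $Z(P)$ and $E\cap N$. Thus $Z(P)$ acts nontrivially on $[W,E]$.

An element $u\in P\setminus Z(P)$ has order $p$ and is conjugate in $P$ to all elements of $uZ(P)$. Hence it has eigenvalue $1$ on $[W,E]$. By (A3), $g$ is active on $C_W(u)$, so $gu$ is active. Thus $G$ has an element $x$ of order $2pt$, and $(2t)_2=(q^b-1)_2$.

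By Lemma \ref{l:torus}, or because $m'=1$, the order $k$ of $x$ modulo $\hL$ is a power of $2$. An element of $\hL$ of order $(q^b-1)_2$ has $n$ distinct eigenvalues, so $k>1$ and $x$ is of graph type. Then $p(q_1^{b/2}-1)_2\in\omega(\Sp_b(q_1))$, contrary to Lemma \ref{l:spec}(4).

\subsection*{Defining characteristic, $n\ge5$}
From now on $\ell=p$. Let $W_0$ be an irreducible $L$-submodule of $W$. By Steinberg's theorems \cite[Theorems 41 and 43]{St}, it is the restriction of an $\SL_n(F)$-module $\bigotimes_{i=0}^{m-1}M(\lambda_i)^{(p^i)}$ with uniquely determined $p$-restricted highest weights $\lambda_i$. Here the superscript denotes a Frobenius twist. Let $c_i\in\{0,\dots,n-1\}$ be the class of $\lambda_i$ modulo the root lattice. By \cite[Lemmas 13 and 14]{Zav1}, every weight of $\Lambda^{c_i}V$ is a weight of $M(\lambda_i)$. Hence every weight of
$$M_c=\bigotimes_{i=0}^{m-1}(\Lambda^{c_i}V)^{(p^i)}$$
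is a weight of $W_0$. Since the centre of $\SL_n(Q)$ acts trivially, $d$ divides $\sum c_ip^i$.

Let $n\ge5$. It suffices to find $g\in\SL_n(Q)$ of order coprime to $d$ that has eigenvalue $1$ on $M_c$ and satisfies $p|g|\notin\omega(G)$. Let $g_a\in\SL_a(Q)$ have order $r_a$. For even $a$, its eigenvalues split into mutually inverse pairs.

If $n$ is odd, then $g=\diag(g_{n-1},1)$ has eigenvalue $1$ on every $\Lambda^jV$, and Lemma \ref{l:torus} applies.

If $n$ is even, let $\{a,b\}=\{n/2-1,n/2\}$ with $a$ even, and put $g=\diag(g_a,g_b,1)$. It has eigenvalue $1$ on $\Lambda^jV$ for $j\le a+1$ and, by duality, for $j\ge b$, so for all $j$. An element of $G$ of order $pr_ar_b$ would lie in $\hL$ by Lemma \ref{l:torus}. The eigenvalues of its semisimple part would include an orbit of length $ab\ge n$, or orbits of lengths $a$ and $b$, under $\xi\mapsto\xi^Q$. They would therefore be distinct, which is impossible.

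This leaves the case where $n=6$ and $r_2$ does not exist. Then $m=1$ or $Q=-9$, and we take $g=g_6$. If $m=1$, then $c_0$ is even. If $Q=-9$, then $c_0\equiv c_1\pmod2$, and we may choose $r_6=7$, so that all primitive $7$th roots of unity are eigenvalues of $g$. In both cases $g$ has eigenvalue $1$ on $M_c$, and Lemma \ref{l:torus} applies.

\subsection*{Defining characteristic, $n=4$}
Let $s$ be a prime modulo which $Q$ has order $a\in\{3,4\}$, and let $\mu_j$ be the group of $j$th roots of unity in $\mathbb F_s$. The subgroups of order $s$ in $L$ are conjugate. A generator has the eigenvalues $\theta^x$, $x\in X_j$, on $\Lambda^jV$, where $|\theta|=s$, $X_0=\{0\}$, and
\begin{align*}
X_1&=X_3=\mu_4, & X_2&=\{0\}\cup(1+Q)\mu_4 &&\text{if }a=4,\\
X_1&=-X_3=\{0\}\cup\mu_3, & X_2&=\mu_6 &&\text{if }a=3.
\end{align*}

If $3$ divides $R-1$, then an element of order $3(R-1)_3$ in $\PGL_4(R)$ lifts to a matrix with the eigenvalues $\theta,\theta\eta,\theta\eta^2,\theta^{-3}$, where $|\theta|=3(R-1)_3$ and $|\eta|=3$. Up to powers of $\eta$, its eigenvalues on $\Lambda^jV$ are $\theta^x$, $x\in Y_j$, where
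$$Y_0=\{0\},\qquad Y_1=-Y_3=\{1,-3\},\qquad Y_2=\{2,-2\}.$$
On $\Lambda^2V$ all powers of $\eta$ occur.

We call a sequence $c=(c_0,\dots,c_{m-1})$ with terms in $\{0,1,2,3\}$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $d$ divides $\sum c_ip^i$, and $\sum c_i(4-c_i)\le p-2$.
\item[(C2)] $0\notin\sum p^iX_{c_i}$ for every prime $s$ modulo which $Q$ has order $3$ or $4$.
\item[(C3)] If $3$ divides $Q-1$, then $(Q-1)_3/|\bG|_3$ divides no element of $\sum p^iY_{c_i}$.
\end{enumerate}

Given $s$, call positions $i$ and $j$ equivalent if $p^{i-j}$ lies in $\mu_4$ (when $a=4$) or in $\mu_6$ (when $a=3$). If $0\notin\sum p^iX_{c_i}$, then
\begin{enumerate}
\item[$(\alpha)$] for $a=4$, some class contains an odd number of odd terms;
\item[$(\beta)$] for $a=3$, some class contains a term $2$ and no odd term.
\end{enumerate}
Indeed, if $(\alpha)$ fails, we cancel the odd terms in pairs. If $(\beta)$ fails, we cancel each term $2$ against another term $2$ or an odd term of its class. At all remaining positions we choose $0$.

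\begin{lemma}\label{l:adm}
The sequence $c$ attached to $W_0$ is admissible. It has at least two odd terms and at least one term $2$. In particular, $p\ge13$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:torus}, elements of orders $r_3$ and $r_4$ are not active, so (C2) holds for these two primes. As $\sum c_i$ is even, $(\alpha)$ and $(\beta)$ give the second assertion. The third then follows from (C1).

We claim that $W_0$ is not invariant under $\sigma_R$ if $R^k=Q$ with $k>1$ odd. Otherwise $\lambda_{i+m/k}$ is equal or dual to $\lambda_i$ for all $i<m-m/k$. For $s=r_4$, the sets $X_{c_i}$ are then periodic with period $m/k$. Since $p^{m/k}$ has order $4k$ modulo $s$, the coset $p^{m/k}\mu_4$ contains an element $\rho$ of order $k$. The sets $X_j$ are $\mu_4$-invariant, so $\sum p^iX_{c_i}$ contains a multiple of $1+\rho+\dots+\rho^{k-1}=0$, a contradiction.

Let $K$ be the odd part of $|\bG|$. The group $\Out L$ is the direct product of a $2$-group and a cyclic group of odd order, so $G$ contains $\sigma_R$ whenever $R^k=Q$ and $k$ divides $K$. By the claim, Lemma \ref{l:shin}(1) and (A2),
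\begin{equation}\label{e:desc}
\text{if }k\mid K\text{ and }y\in\PSL_4(Q^{1/k})\text{ has odd order and is active on }W_0,\text{ then }pk|y|\in\omega(G).
\end{equation}
On the other hand, every odd number in $\omega(G)$ is $k'|y'|$ for some $k'\mid K$ and $y'\in\PGL_4(Q^{1/k'})$.

\smallskip
\emph{Condition} (C1). Let $u\in\SL_4(p)$ be a regular unipotent element. It acts on $W_0$ as on $\bigotimes M(\lambda_i)$. Orders of $p$-elements of $G$ are at most $(K)_p|u|$, so $u$ is not active on $W_0$ by \eqref{e:desc}. We use the following fact: if $(u-1)^{b_i}\ne0$ on $M_i$ and $(\sum b_i)!/\prod b_i!$ is coprime to $p$, then $(u-1)^{\sum b_i}\ne0$ on $\bigotimes M_i$.

If $p=3$, then $|u|=9$ and $(u-1)^3\ne0$ on at least three factors. Since $8!/(3!\,3!\,2!)=560$, the element $u$ is active. So $p\ge5$, and we may take $u$ in the image of $\SL_2(F)$ under the third symmetric power.

Let $h=c_i(4-c_i)>0$. Then $h$ is a weight of $\SL_2(F)$ on $\Lambda^{c_i}V$, and hence on some composition factor $\bigotimes_j(S^{a_j}F^2)^{(p^j)}$ of $M(\lambda_i)$, where $a_j<p$. Thus $h\in\{3,4\}$ is a sum of $\sum a_j$ terms of the form $\pm p^j$. This forces $\sum a_j\ge h$, and so $(u-1)^h\ne0$ on $M(\lambda_i)$, unless $h=4$ and $p=5$. If $p=5$, two odd terms already make $u$ active. Hence $p\ge7$, and $\sum c_i(4-c_i)\le p-2$ because $(u-1)^{p-1}=0$ on $W_0$.

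\smallskip
\emph{Condition} (C2). Suppose that it fails for $s$. Consider the $\{p,s\}$-divisors $j$ of $K$ for which $s$ divides $|\PGL_4(Q^{1/j})|$. By Fermat's little theorem, this property depends only on $(j)_p$. So all of them divide the largest one, $k$, and $(k)_s=(K)_s$. By \eqref{e:desc}, $pks=k'|y'|$ as above. Then $s$ divides $|y'|$, so $k'$ divides $k$, and $ps$ divides $|y'|$. But $Q^{1/k'}$ has order at least $3$ modulo $s$, so elements of order $s$ in $\PGL_4(Q^{1/k'})$ have distinct eigenvalues. This is a contradiction.

\smallskip
\emph{Condition} (C3). Suppose that it fails. Put $k=(K)_p(K)_3$ and $R=Q^{1/k}$, so that $(R-1)_3=(Q-1)_3/(K)_3$. Since $c$ has a term $2$, an element of order $3(R-1)_3$ in $\PSL_4(R)$ is active. By \eqref{e:desc}, $3p(K)_p(Q-1)_3=k'|y'|$. Then $3p(Q^{1/k'}-1)_3$ divides $|y'|$, contrary to Lemma \ref{l:spec}(2).
\end{proof}

We now derive (a) or (b). If $m$ is odd, take $s$ modulo which $p$ has order $4$. All positions are equivalent, contrary to $(\alpha)$. So $m$ is even, and we may assume that $3\nmid m$. If $\varepsilon=+$, take $s$ modulo which $p$ has order $3$. Again all positions are equivalent, contrary to $(\beta)$. So $\varepsilon=-$.

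Take primes modulo which $p$ has orders $4(m)_2$ and $6(m)_2$. Modulo them, $Q$ has orders $4$ and $3$, and in both cases the classes are the residue classes modulo $(m)_2$. By $(\alpha)$, at least two classes contain an odd number of odd terms. By $(\beta)$, a third class contains a term $2$ and no odd term. Hence $4$ divides $m$.

Suppose that $17$ divides $q^2+1$. Then $(m)_2=4$, and $p$ has order $16$ modulo $17$. Exactly two classes contain an odd number of odd terms. In $\mathbb F_{17}$, put
$$C_0=\mu_4=\{\pm1,\pm4\},\quad C_1=\{\pm3,\pm5\},\quad C_2=\{\pm2,\pm8\},\quad C_3=\{\pm6,\pm7\},$$
so that $C_i=3^iC_0$ with indices modulo $4$. After cancelling odd terms in pairs, we see that $\sum p^iX_{c_i}$ contains $C_f+C_h+(1+Q)C_j$ for some distinct $f,h,j$. Here $(1+Q)C_j=C_{j+1}$. The set $1+C_2$ meets every $C_i$, and $1+C_1$ meets every $C_i$ except $C_1$. It follows that $C_{j+1}\subseteq C_f+C_h$, contrary to (C2). Thus (b) holds.

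\smallskip
It remains to show that $G\ge\hL$. Suppose not. Then $G_0$ lies in the subgroup $L_2$ of index $2$ in $\hL$. We may choose $W_0$ inside an irreducible $G_0$-submodule $W_1$. Extend $W_0$ to $\GL_4(F)$ so that scalars act as they do on $M_c$. By (C1), some twist by a power of the determinant is an $\hL$-module. As $\hL/L$ is cyclic, $W_1$ is the restriction of such a twist.

Let $T\le\hL$ be the torus of images of matrices with the eigenvalues $\xi,\xi^Q,\beta,1$, where $\xi^{Q^2-1}=\beta^{Q-1}=1$. Put $\alpha=\xi^{1+Q}$. The determinant is $\alpha\beta$. The eigenvalues on $V$ include $1$ and $\beta$, those on $\Lambda^2V$ include $\alpha$ and $\beta$, and those on $\Lambda^3V$ include $\alpha$ and $\alpha\beta$. Choosing one of them at each position, we get a character $\alpha^a\beta^b$ of $T$ on $W_1$. By changing the choice at a term $2$ and then at an odd term, we can make both $a$ and $b$ odd.

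Let $\xi$ have order $t=(q^2-1)_2$. Then $\alpha$ has order $(Q-1)_2$, and there is $\beta$ of the same order with $\alpha^a\beta^b=1$. This gives an element of $L_2$ of order $t$ in the kernel of our character. Let $r$ be a prime modulo which $p$ has order $2m$, so that $r$ divides $q+1$. The kernel also contains an element of order $r$: if $\varepsilon=+$, take $|\xi|=r$ and $\beta=1$, and if $\varepsilon=-$, note that $T$ contains $\mathbb Z_r^2$.

Thus $G_0$ has an active element of order $rt'$, where $t'=t$ if $G_0=L_2$, and $t'=t/2$ otherwise. Since $q$ is a square, $t'\ge8$. By \eqref{e:act}, there is $x\in G$ of order $prt'$.

If $x\in G_0$, then $2prt/d\in\omega(L)$, contrary to Lemma \ref{l:spec}(2). So $x$ has order $k>1$ modulo $\hL$. As $r>2m$, the prime $r$ divides $|x|/k$, which is an element order of $\PGL_4(\pm q_1)$ with $q=q_1^k$, or of $\PSp_4(q_1)$ with $q=q_1^{k/2}$. The choice of $r$ forces $k\le6<p$. Hence $pr$ divides $|x|/k$, and $r$ divides $q_1^2-1$ by Lemma \ref{l:spec}. So $q_1=q$, $k=2$, and $prt'/2\in\omega(\PSp_4(q))$. By Lemma \ref{l:spec}(4), $rt'/2$ divides $q-1$ or $q+1$, which is false. Theorem \ref{t:1} is proved.

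\section{Proof of Theorem \ref{t:2}}

We begin with the exact criterion.

\begin{proposition}\label{p:1}
Let $n=4$. There is a $G$-module $W\ne0$ in characteristic $p$ with $\omega(W\rtimes G)=\omega(G)$ if and only if $G\ge\hL$ and an admissible sequence exists.
\end{proposition}

\begin{proof}
Necessity was proved above. Let $G\ge\hL$ and let $c$ be admissible. By (C2), $c\ne0$, so $p\ge5$ by (C1). Let $W$ be the $G$-module induced from the $L$-module $M_c$, realized over a finite field. It is faithful, and its restriction to $L$ is a sum of conjugates of $M_c$.

Filter each factor of $M_c$ by the heights of its weights. This shows that $(u-1)^{1+\sum c_i(4-c_i)}=0$ on $M_c$ for every unipotent $u$. So elements of $L$ of order $p$ are not active. Neither are elements of order $s$, for $s$ as in (C2).

Let $x\in G$ be active and have order $k$ modulo $\hL$. Put $y=x^k$, $k_0=(k)_2(k)_3$, $k_1=k/k_0$ and $R=Q^{1/k_1}$. Lemma \ref{l:shin}(1), applied to $x^{k_0}$, gives $|y|\in\omega(\PGL_4(R))$. We claim that $k_0|y|$ divides $R^2-1$.

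Let $s\ge5$ be a prime divisor of $|y|$. Then $s\ne p$. The order of $R$ modulo $s$ is not $3$ or $4$, since $Q$ would have the same order. So $|y|_s\le(R^2-1)_s$ by Lemma \ref{l:spec}(2). Next, $|x|_2\le(Q^2-1)_2=(R^2-1)_2$ by Lemma \ref{l:exp}.

Finally, suppose that $|x|_3>(R^2-1)_3=(Q^2-1)_3$, and put $R_1=Q^{1/(k)_3}$. The $3$-part of $y$ is conjugate to an element of $\PGL_4(R_1)$ of order greater than $(R_1^2-1)_3$. By Lemma \ref{l:spec}(2), $3$ divides $R_1-1$ and this order is $3(R_1-1)_3$. Since the $3$-part of $y$ is active, $(R_1-1)_3$ divides an element of $\sum p^iY_{c_i}$. This contradicts (C3) and proves the claim.

So $pk_0|y|\in\omega(\PGL_4(R))$. As $G$ contains $\sigma_R\hL$, it has an element of order $k_1pk_0|y|=p|x|$. Thus \eqref{e:act} holds.
\end{proof}

To prove Theorem \ref{t:2}, we take a sequence with three nonzero terms: $c_0=1$, an odd term $c_{m/2}$, and $c_h=2$. Put $w=p^h$. In case (b), let $c_{m/2}=1$ and $w^4=q$. In case (a), write $q=q_0^6$, let $c_{m/2}\equiv q_0\pmod4$, and choose $w\in\{q_0,q_0^2\}$ with $w\not\equiv\pm2\pmod9$. Condition (C1) holds, because $\sum c_i(4-c_i)=10\le p-2$, and $d=2$ in case (b).

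Condition (C3) matters only for $\varepsilon=+$, where its modulus is $(q-1)_3\ge9$. Modulo this number, $\sqrt q\equiv\pm1$, so $Y_1+\sqrt q\,Y_{c_{m/2}}\subseteq\{0,\pm2,\pm4,\pm6\}$. Also $w\not\equiv0,\pm2,\pm3$, and $w\not\equiv\pm1$ because $(w^2-1)_3=(q-1)_3/3$. Hence (C3) holds.

Suppose that (C2) fails for a prime $s$. We compute in $\mathbb F_s$.

Let $Q$ have order $4$. Then $\sqrt q$ has order $8$, so $s\equiv1\pmod8$. For some $\zeta$ of order $8$, we have $(1+\zeta)^4=(1+Q)^4w^4=-4w^4$. Put $v=3+2(\zeta+\zeta^{-1})$. Then $v+v^{-1}=6$ and $(1+\zeta)^4=2\zeta^2v$, so $\zeta^2v=-2w^4$. In case (b), $v=\pm2$, whence $s=17$. In case (a), $w^{24}=1$, so $v^6=-64$. Since $v^6+v^{-6}=39202$, the prime $s$ divides
$$64^2+64\cdot39202+1=3^4\cdot5^2\cdot17\cdot73.$$
All these possibilities are excluded.

Let $Q$ have order $3$. Then $w^6=(x_0+\sqrt q\,x_1)^6$ for some $x_0,x_1\in\{0\}\cup\mu_6$. If $\varepsilon=+$, then $\sqrt q\in\mu_6$, so the right side is $0$, $1$, $64$ or $-27$. The left side has order $3$. Hence $s$ divides $64^2+64+1=3\cdot19\cdot73$ or $27^2-27+1=19\cdot37$, which is excluded.

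If $\varepsilon=-$, then $\sqrt q$ has order $12$, so $s\equiv1\pmod{12}$. The order of $w^6$ is $4$ in case (b), and $3$ or $6$ in case (a). Thus $x_0x_1\ne0$ and $w^6=(1+\zeta)^6=\zeta^3v$, where $\zeta^6=-1$ and $v=(2+\zeta+\zeta^{-1})^3$. Either $\zeta^2=-1$ and $v=8$, or $(\zeta+\zeta^{-1})^2=3$ and $v+v^{-1}=52$. In case (b), $v=\pm1$, which gives $s\le7$. In case (a), $v$ has order $12$, so $s$ divides $8^4-8^2+1=37\cdot109$ or $52^2-3=37\cdot73$. These possibilities are excluded too.

So $c$ is admissible, and Theorem \ref{t:2} follows from Proposition \ref{p:1} and its proof.

\section{Proof of Theorem \ref{t:3}}

We need one more lemma.

\begin{lemma}\label{l:cent}
Let $\ell$ be a prime dividing $(n,R-1)$ and let $y\in\PGL_n(R)$. If $n-1$ is a power of $p$, assume that $y$ is not regular unipotent. Then $y\PSL_n(R)$ contains an element whose order is divisible by $|y|$ and whose centralizer in $\PGL_n(R)$ has order divisible by $\ell$.
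\end{lemma}

\begin{proof}
Lift $y$ to $g\in\GL_n(R)$. If $g$ is block diagonal with at least two blocks (orthogonal ones, if $R<0$), then it commutes with a nonscalar element of order $\ell$, and $y$ itself will do. Otherwise the eigenvalues of $g$ form one orbit under $\xi\mapsto\xi^R$, of length $f$, say, and each has one Jordan block, of size $j=n/f$. The semisimple part of $y$ lies in a cyclic subgroup of order $(R^f-1)/(R-1)$ that centralizes $y$. So we may assume that $\ell\nmid f$, and then $\ell\mid j$.

If $f=1$, we replace the Jordan block of size $n$ by blocks of sizes $n-1$ and $1$. If $f>1$, then $n>f+j$. We take $\diag(g_1,J,g_2)$, where $g_1\in\SL_f(R)$ has order $(R^f-1)/(R-1)$, $J$ is a unipotent Jordan block of size $j$, and $\det g_2=\det g$.
\end{proof}

Note that $e$ is the order of a regular unipotent element, and that every element of $\hL$ of prime order dividing $|G_0:L|$ lies in $G_0$. If $n-1$ is not a power of $p$, then Lemma \ref{l:cent} gives $\ell e\in\omega(G_0)$ for every prime $\ell$ dividing $|G_0:L|$. So it suffices to prove the first assertion of the theorem.

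\smallskip
Suppose that $G$ is not recognizable among covers. Then \eqref{e:act} holds for some module $W\ne0$ in some characteristic $\ell$. If Theorem \ref{t:1} applies to $W$, then $2$ divides $|G_0:L|$ and $2e=2p\in\omega(G)$, as required. Otherwise $\ell\ne p$ and $L$ acts trivially. All $\ell'$-elements of $L$ are then active, so $\ell e\in\omega(G)$.

Assume that $\ell\nmid|G_0:L|$. Choose $a\in\{n-1,n\}$ with $\ell\nmid t_a$, taking $a$ odd if possible. Then $\ell r_a\in\omega(G)$, so $\ell=2$ by Lemma \ref{l:torus}. Put $t=|T_a\cap L|$, and let $x\in G$ have order $2t$. Since $t_a$ is odd, $x\notin\hL$, while $x^2\in\hL$ by Lemma \ref{l:torus}.

If $x$ is of field type, then $t\in\omega(\PGL_n(R))$ with $R^2=Q$. But a prime modulo which $R$ has order $2a$ divides $t$ and does not divide $|\PGL_n(R)|$. So $x$ is of graph type, and $r_a$ divides $|\Sp_{2[n/2]}(q)|$. This forces $a$ to be even. Since $t_n$ is odd for odd $n$, we have $a=n$.

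By the choice of $a$, the number $t_{n-1}$ is even, so $(Q-1)_2>(n)_2$. Hence $r_{n/2}$ exists, even when $n=4$, and $r_nr_{n/2}\in\omega(\PSp_n(q))$. By Lemma \ref{l:spec}(3), $r_nr_{n/2}$ divides one of the numbers $Q^{n/2}\pm1$, which is false. Thus $\ell$ divides $|G_0:L|$.

\smallskip
Conversely, let a prime $\ell$ divide $|G_0:L|$, and let $\ell e\in\omega(G)$. The group $\bG$ acts on the subgroup of order $\ell$ in $G_0/L$ through a character $\chi$. Choose a character $\psi$ of $\bG$ over a finite field of characteristic $\ell$ that agrees with $\chi$ on the Sylow $2$-subgroup and is faithful on the Hall $\{2,\ell\}'$-subgroup, which is cyclic. We verify \eqref{e:act} for the one-dimensional module affording $\psi$.

An active element $x$ is an $\ell'$-element of $\ker\psi$. So its order $k$ modulo $\hL$ is a power of $2$, $\chi(x)=1$, and $k=1$ if $\ell=2$. For odd $\ell$, we have $\chi(\gamma)\ne1$ whenever $\gamma\in\bG$. Hence $x$ is of field type and corresponds to some $y\in\PGL_n(R)$, where $R^k=Q$ and $R\equiv1\pmod\ell$. If Lemma \ref{l:cent} applies to $y$, then by Lemma \ref{l:shin}(1), some element of $xL$ has order divisible by $|x|$ and commutes with an element of $\hL$ of order $\ell$. The latter lies in $G_0$, so $\ell|x|\in\omega(G)$.

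We are left with the case where $n=p^i+1$, $y$ is regular unipotent, and $|x|=ke$. If $k=1$, the hypothesis applies. Let $k>1$, so that $\ell$ is odd. Since $y\in\PSL_n(R)$, the group $G$ contains an $\hL$-conjugate of $\sigma_R$.

We claim that $G$ also contains an $\hL$-conjugate of an element $\phi\in B$ of order $j\in\{p,\ell\}$. If $p$ divides $|\bG|$, this holds with $j=p$ because $p\nmid d$. Otherwise let $x_1\in G$ have order $\ell e$. Then $x_1^\ell$ is a regular unipotent element of $L$, and its centralizer in $\hL$ is a $p$-group. So $x_1^e$ has order $\ell$ and lies outside $\hL$, and Lemma \ref{l:shin}(1) gives the claim with $j=\ell$.

The group $G/G_0$ is a complement to $\hL/G_0$ in $(\hL/G_0)\rtimes\bG$, and so it defines a class in $H^1(\langle\sigma_R\phi\rangle,\hL/G_0)$. This class vanishes on the Sylow subgroups $\langle\sigma_R\rangle$ and $\langle\phi\rangle$, and hence is zero. Replacing $G$ by a conjugate, we may assume that $\sigma_{R'}\in G$, where $R'=R^{1/j}$.

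If $j=\ell$, then $\sigma_{R'}L$ contains an element of order $k\ell e$. If $j=p$, let $y'\in\PSL_n(R')$ be unipotent with a single nontrivial Jordan block, of size $p^{i-1}+1$. It corresponds to an element of $G$ of order $kp\cdot p^i=ke$, and its centralizer contains $\GL_{p^i-p^{i-1}}(R')$. The order of $R'$ modulo $\ell$ is $1$ or $p$. In the second case $i\ge2$, since $\ell>p$ is odd and divides $p^i+1$. So $\ell$ divides the order of this centralizer, and again $\ell ke\in\omega(G)$. This completes the proof.

\end{document}
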